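\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\cdisk}{\overline{D}}
\DeclareMathOperator{\ind}{ind}

\title{A short proof of the perturbation theorem\\
for rational harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\`ete, Luce and Liesen proved that a pole with small positive residue,
placed at a zero of $R(z)-\conj{z}$ where the rational function $R'$
vanishes to order $n-2\geq 1$, creates at least $2n$ zeros, while the
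other regular zeros persist. We give a short proof of their theorem. A
conformal change of variable turns the local problem into $2n$ monotone
equations in one real variable. The proof also shows that the number of
new zeros is exactly $2n$, as these authors conjectured, and that all of
them are regular.
\end{abstract}

\section{Introduction}

We consider rational harmonic functions $f(z)=R(z)-\conj{z}$, where $R$ is
rational of degree $d\geq2$. In gravitational lensing, the zeros of such
functions are the images of a light source. Khavinson and
Neumann~\cite{KN} showed that $f$ has at most $5(d-1)$ zeros, and $R$ is
called \emph{extremal} if this number is attained. Rhie~\cite{Rhie}
obtained extremal functions by placing a small mass, that is, a simple
pole with small positive residue, at the center of the symmetric lens of
Mao, Petters and Witt~\cite{MPW}. Detailed treatments of her construction
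are given in~\cite{BHJR,LSL}.

S\`ete, Luce and Liesen~\cite[Theorem~3.1]{SLL} discovered that the
symmetry is not needed. If $f(z_0)=0$ and $R'$ has a zero of order
$n-2\geq1$ at $z_0$, then
\[
F(z)=f(z)+\tfrac{\eps}{z-z_0}
\]
has at least $2n$ zeros close to the circle $\abs{z-z_0}=\sqrt{\eps}$ for
small $\eps>0$, and the other regular zeros of $f$ persist. Their proof
truncates the Laurent series, determines the number, size and sense of the
zeros of the truncated function, and transfers these zeros to $F$ by
Rouch\'e estimates on the boundaries of $2n$ annular sectors. A covering
argument and a global count of indices then exclude further zeros away
from $z_0$. We are not aware of another proof of the general theorem. That
exactly $2n$ zeros are created is conjectured
in~\cite[Remark~3.8]{SLL} and again in~\cite{SLL2}.

The goal of this paper is to prove the theorem without truncation,
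Rouch\'e's theorem or the argument principle. For $z_0=0$, the equation
$F(z)=0$ reads
\[
\abs{z}^2-zR(z)=\eps .
\]
Hence $zR(z)$ must be real, which near the origin happens on $2n$ arcs.
Along each arc the left hand side increases from $0$, so it takes the
value $\eps$ exactly once. The sign of $zR(z)$ on the arc gives both the
annulus that contains this zero and its sense.

Reducing the equation to real equations on $2n$ rays is a known device. It
is used for Rhie's symmetric lens in~\cite[Section~5]{BHJR}
and~\cite[Section~2]{LSL}, and for the truncated function
in~\cite[Lemma~3.4]{SLL}. Our observation is that the reduction is exact
for every $R$ once the classical local coordinate $w$ with $zR(z)=w^n$ is
used. Away from $z_0$ we apply the usual stability argument for regular
preimages; compare~\cite[\S1]{Milnor} and~\cite[Section~5]{BHJR}.

Section~\ref{sec:background} fixes the terminology.
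Section~\ref{sec:main} contains the theorem, its proof, and exact counts
for the other positions of the pole. Two examples follow in
Section~\ref{sec:examples}, and concluding remarks in
Section~\ref{sec:conclusions}.

\section{Mathematical background}\label{sec:background}

We write $D(z,r)$ and $\cdisk(z,r)$ for the open and closed disk, and
$A(z,r,s)$ for the open annulus, with center $z$. The Jacobian determinant
of a map $g$, viewed as a map of the real plane, is denoted by $J_g$. For
$f(z)=R(z)-\conj{z}$ we have $J_f=\abs{R'}^2-1$.

\begin{defn}
A zero $\zeta$ of $f(z)=R(z)-\conj{z}$ is \emph{sense-preserving} if
$J_f(\zeta)>0$, \emph{sense-reversing} if $J_f(\zeta)<0$, and
\emph{regular} in either case. We call $f$ \emph{regular} if it has only
regular zeros. The \emph{index} $\ind(\zeta;f)$ of an isolated zero is the
winding number of $f$ along a small positively oriented circle around
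$\zeta$.
\end{defn}

The following two facts are well known; see~\cite{KN} and~\cite{DHL},
respectively. We include their proofs.

\begin{prop}\label{prop:basic}
Let $f(z)=R(z)-\conj{z}$ with $\deg(R)\geq2$. Then $f$ has finitely many
zeros, and the index of a regular zero $\zeta$ is the sign of
$J_f(\zeta)$.
\end{prop}

\begin{proof}
Each zero is a fixed point of $R^*\circ R$, where
$R^*(z)=\conj{R(\conj{z})}$. This rational function has degree
$\deg(R)^2>1$ and hence finitely many fixed points. At a regular zero,
$f(\zeta+w)=R'(\zeta)w-\conj{w}+o(\abs{w})$. For small $w\neq0$, the
quotient of $f(\zeta+w)$ by the larger of the terms $R'(\zeta)w$ and
$-\conj{w}$ lies in $D(1,1)$. So $f$ has the winding number of that term,
which is $+1$ or $-1$, respectively.
\end{proof}

\section{Zeros created by a pole}\label{sec:main}

Our main result is Theorem~3.1 of~\cite{SLL} in a sharpened form.

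\begin{thm}\label{thm:main}
Let $f(z)=R(z)-\conj{z}$, where $\deg(R)\geq2$ and
$\lim_{z\to\infty}f(z)=\infty$. Suppose that $z_0\in\C$ and $n\geq3$
satisfy
\[
f(z_0)=0,\qquad R'(z_0)=\dots=R^{(n-2)}(z_0)=0,\qquad
R^{(n-1)}(z_0)\neq0,
\]
and put $\eta=(\frac{n}{n-1})^{1/2}$. For all sufficiently small $\eps>0$,
the point $z_0$ is the only zero of $f$ in
$\cdisk(z_0,\eta\sqrt{\eps})$, and
\[
F(z)=f(z)+\tfrac{\eps}{z-z_0}
\]
has the following properties.
\begin{enumerate}
\item[(i)] $F$ has exactly $2n$ zeros in $\cdisk(z_0,\eta\sqrt{\eps})$,
namely $n$ sense-preserving zeros in
$A(z_0,\eta^{-1}\sqrt{\eps},\sqrt{\eps})$ and $n$ sense-reversing zeros in
$A(z_0,\sqrt{\eps},\eta\sqrt{\eps})$. In particular, it has none in
$\cdisk(z_0,\eta^{-1}\sqrt{\eps})$.
\item[(ii)] Let $z_1,\dots,z_N$ be the regular zeros of $f$ outside
$\cdisk(z_0,\eta\sqrt{\eps})$. There are pairwise disjoint disks
$\cdisk(z_j,r)$, independent of $\eps$, such that each $D(z_j,r)$ contains
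exactly one zero of $F$. This zero is regular and has index $\ind(z_j;f)$.
\item[(iii)] If $f$ is regular, then $F$ has no zeros besides those in
\textup{(i)} and \textup{(ii)}. Thus $F$ is regular, and outside
$\cdisk(z_0,\eta\sqrt{\eps})$ it has as many zeros as $f$.
\end{enumerate}
\end{thm}

\begin{rem}
In~\cite{SLL} the counts in (i) are lower bounds, and the senses of the
new zeros are determined under the additional assumption that $F$ is
regular.
\end{rem}

The consequence for extremal functions~\cite[Corollary~3.3]{SLL} now
follows by counting.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, let $f$ be regular with $M$
zeros. Then $F$ has exactly $M+2n-1$ zeros for small $\eps>0$. If
$\deg(R)=n$ and $M=3n+1$, then $R(z)+\frac{\eps}{z-z_0}$ is extremal.
\end{cor}

\begin{proof}
The zero $z_0$ is replaced by $2n$ zeros, and the other $M-1$ persist. In
the special case this gives $5n$ zeros for a function of degree $n+1$.
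\end{proof}

We turn to the proof of Theorem~\ref{thm:main}. Replacing $R(z)$ by
$R(z+z_0)-\conj{z_0}$, we may assume that $z_0=0$. Then $R$ has a zero of
order $n-1$ at the origin. Define
\[
H(z)=-zf(z)=\abs{z}^2-zR(z).
\]
This function does not depend on $\eps$, and $H(z)-\eps=-zF(z)$. At a zero
$\zeta$ of $F$, the product rule shows that the differential of $H$ is
$-\zeta$ times that of $F$. Hence, for $\zeta\neq0$,
\begin{equation}\label{eqn:H}
F(\zeta)=0\iff H(\zeta)=\eps,\qquad\text{and then}\quad
J_H(\zeta)=\abs{\zeta}^2J_F(\zeta).
\end{equation}
This also holds for $\eps=0$ and $F=f$. For $\eps>0$ the origin is a pole
of $F$, so we only have to solve $H(z)=\eps$ and find the sign of $J_H$ at
the solutions.

\subsection{Zeros near $z_0$ (Proof of (i))}\label{sec:near}

Since $zR(z)$ has a zero of order $n$ at the origin, we can write
$zR(z)=(zu(z))^n$ near $0$, with $u$ analytic and $u(0)\neq0$. Let
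$z=\psi(w)$ be the local inverse of $w=zu(z)$. Then $zR(z)=w^n$, and so
\begin{equation}\label{eqn:polar}
H(\psi(te^{i\theta}))=\abs{\psi(te^{i\theta})}^2-t^n\cos(n\theta)
-i\,t^n\sin(n\theta).
\end{equation}
For $t>0$ this is real precisely on the rays
$\theta=\theta_k=k\pi/n$, $1\leq k\leq2n$, where it equals
\[
h_k(t)=\abs{\psi(te^{i\theta_k})}^2-(-1)^kt^n .
\]
As $n\geq3$, the power series of $h_k$ begins with
$\abs{\psi'(0)}^2t^2$, and $R(z)=O(z^2)$. We can therefore fix $\delta>0$
so small that $\psi$ is conformal on a neighborhood of $\cdisk(0,\delta)$
and, with $U=\psi(D(0,\delta))$,
\begin{equation}\label{eqn:delta}
h_k'>0\ \text{ on }(0,\delta]\text{ for all }k,\qquad
\abs{R(z)}<\tfrac1n\abs{z}\ \text{ on }U\setminus\{0\}.
\end{equation}
Let $\eps>0$ be so small that $\eps<\min_k h_k(\delta)$ and
$\cdisk(0,\eta\sqrt{\eps})\subset U$.

\medskip\noindent\emph{Number.}
Each $h_k$ increases strictly from $h_k(0)=0$. So it has no zero in
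$(0,\delta]$, and it takes the value $\eps$ at exactly one point
$t_k\in(0,\delta)$. By~\eqref{eqn:H}, the origin is the only zero of $f$
in $\overline{U}$, and the zeros of $F$ in $U$ are exactly the $2n$ points
$\zeta_k=\psi(t_ke^{i\theta_k})$.

\medskip\noindent\emph{Location.}
We have
\[
\abs{\zeta_k}^2-\eps=\zeta_kR(\zeta_k)=(-1)^kt_k^n .
\]
Thus $\abs{\zeta_k}<\sqrt{\eps}$ for odd $k$, and
$\abs{\zeta_k}>\sqrt{\eps}$ for even $k$. Dividing the first equality by
$\abs{\zeta_k}^2$ and using~\eqref{eqn:delta} gives
\[
\eta^{-2}=1-\tfrac1n<\frac{\eps}{\abs{\zeta_k}^2}<1+\tfrac1n<\eta^2,
\]
that is, $\eta^{-1}\sqrt{\eps}<\abs{\zeta_k}<\eta\sqrt{\eps}$.

\medskip\noindent\emph{Sense.}
At $(t,\theta)=(t_k,\theta_k)$, the Jacobian matrix of the real and
imaginary parts of~\eqref{eqn:polar} is
\begin{equation}\label{eqn:jac}
\begin{pmatrix} h_k'(t_k) & * \\ 0 & (-1)^{k+1}\,n\,t_k^n \end{pmatrix}.
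\end{equation}
The map $(t,\theta)\mapsto\psi(te^{i\theta})$ has positive Jacobian, so
$J_H(\zeta_k)$ has the sign $(-1)^{k+1}$. By~\eqref{eqn:H}, the zero
$\zeta_k$ is sense-preserving for odd $k$ and sense-reversing for even
$k$. This proves~(i). \qed

\subsection{Zeros away from $z_0$ (Proof of (ii) and (iii))}
\label{sec:away}

The points $z_1,\dots,z_N$ are the regular zeros of $f$ other than $0$.
They are finite in number by Proposition~\ref{prop:basic}, and they lie
outside $\overline{U}$. By~\eqref{eqn:H} with $\eps=0$, we have $H(z_j)=0$,
and $J_H(z_j)$ is nonzero with the sign of $J_f(z_j)$. The inverse
function theorem gives $r>0$ such that the disks $\cdisk(z_j,r)$ are
disjoint from each other and from $U$, and such that on each of them $H$
is a diffeomorphism onto a neighborhood of $0$. For small $\eps$, the
equation $H(z)=\eps$ therefore has exactly one solution in each
$D(z_j,r)$. Since $J_H$ has constant sign on the disk, \eqref{eqn:H} shows
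that this zero of $F$ has the same sense as $z_j$. By
Proposition~\ref{prop:basic} it has the same index. This proves~(ii).

If $f$ is regular, then $H$ has no zero in the closed set
\[
K=\C\setminus\bigl(U\cup D(z_1,r)\cup\dots\cup D(z_N,r)\bigr).
\]
Moreover, $\abs{H(z)}=\abs{zf(z)}$ tends to infinity at $\infty$ and at
the poles of $R$ in $K$. Hence $1/\abs{H}$ extends continuously to the
compact set $K\cup\{\infty\}$ and is bounded there. For small $\eps$, the
equation $H(z)=\eps$ thus has no solution in $K$. This proves~(iii) and
completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Poles at other points}

The same argument shows that the lower bounds
in~\cite[Theorem~3.14]{SLL} are equalities, as conjectured
in~\cite{SLL,SLL2}.

\begin{thm}\label{thm:other}
Let $f(z)=R(z)-\conj{z}$ be regular, with $\deg(R)\geq2$ and
$\lim_{z\to\infty}f(z)=\infty$. In each of the following cases $z_0$ has a
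neighborhood $U$ such that, for all sufficiently small $\eps>0$, the
function $F(z)=f(z)+\frac{\eps}{z-z_0}$ is regular, has as many zeros
outside $U$ as $f$, and has in $U$
\begin{enumerate}
\item no zero, if $z_0$ is a pole of $R$;
\item exactly one zero, which is sense-preserving, if
$0<\abs{f(z_0)}<\infty$;
\item exactly two zeros, both sense-preserving, if $f(z_0)=0$ and
$\abs{R'(z_0)}>1$;
\item exactly four zeros, two of each sense, if $f(z_0)=0$ and
$0<\abs{R'(z_0)}<1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume again that $z_0=0$. In case~1, the origin remains a pole of $F$ for
small $\eps$, and $\abs{H}$ has a positive or infinite limit there. So we
can take a small disk for $U$.

In the other cases $R(z)=cz^{n-1}+O(z^n)$ with $c\neq0$, where $n=1$ in
case~2 and $n=2$ in cases~3 and~4. Define $\psi$ and $h_k$ as in
Section~\ref{sec:near}. Since $\abs{\psi'(0)}=\abs{c}^{-1/n}$, the power
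series of $h_k$ begins with
\[
(-1)^{k+1}\,t\quad\text{if }n=1,\qquad
\bigl(\abs{c}^{-1}-(-1)^k\bigr)\,t^2\quad\text{if }n=2.
\]
For small $\delta$, no $h_k'$ vanishes on $(0,\delta]$. Put
$U=\psi(D(0,\delta))$. For small $\eps$, the $k$th ray contributes one
zero of $F$ in $U$ if $h_k'>0$, and none if $h_k'<0$. The former happens
for $k=1$ in case~2, for $k=1,3$ in case~3, and for $k=1,2,3,4$ in case~4.
The senses are given by~\eqref{eqn:jac}.

In all four cases $f$ has no zero in $\overline{U}\setminus\{0\}$, so
Section~\ref{sec:away} applies outside $U$ without change.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The symmetric lens}

Rhie's construction starts from $R(z)=z^{n-1}/(z^n-a^n)$ with $a>0$ and
$z_0=0$. Let $n\geq3$. Near the origin, $zR(z)=z^n/(z^n-a^n)$ is real
exactly when $z^n$ is real, and the two have opposite signs. The $2n$ arcs
are therefore straight. The $n$ inner, sense-preserving zeros lie in the
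directions of the poles of $R$, and the $n$ outer, sense-reversing zeros
lie on the bisecting rays.

\subsection{A function without rotational symmetry}

For $R(z)=(\frac16z^3+\frac1{20}z^2)/(z^4-\frac1{10})$ and $z_0=0$ we have
$n=3$. The computations in~\cite[Section~4.2]{SLL} show eight zeros near
the origin for $\eps=0.1$, and six for $\eps=0.05$ and $\eps=0.01$. By
Theorem~\ref{thm:main}, the number is six for all sufficiently small
$\eps>0$.

\section{Conclusions and outlook}\label{sec:conclusions}

The zeros of $f(z)+\frac{\eps}{z-z_0}$ are the preimages of $\eps$ under
the single map $-(z-z_0)f(z)$. Near $z_0$, this map is real only on
finitely many arcs, and it is monotone on each of them. Together with the
inverse function theorem, this gives the theorem of S\`ete, Luce and
Liesen with exact counts, and so answers the second question
in~\cite[Section~5]{SLL}.

Their first question asks how many zeros appear for larger residues, and
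we have not answered it. The arcs do not depend on $\eps$, so one may try
to approach it through the critical values of the functions $h_k$.

\end{document}
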